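\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Thom}{Th}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem*{Def-intro}{Definition}
\newtheorem{Rk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Th}[Def]{Theorem}
\newtheorem*{Th-intro}{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cr}[Def]{Corollary}
\newtheorem{Lm}[Def]{Lemma}

\begin{document}

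\title{On the Structure of Algebraic Cobordism of Noetherian Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sechin's structure theorem describes the algebraic cobordism of a smooth variety in characteristic zero as a module over the Lazard ring $\LL$. We prove it, with integral coefficients, for $\MGL^{2*,*}(X)$ and for higher cobordism of every finite-dimensional Noetherian scheme $X$. The scheme may be singular and of positive or mixed characteristic. The conclusion is also stronger: the whole module has a natural finite filtration with factors $A\ot\LL$ and $A\ot\LL/I(p,n)$, the latter generated in a degree $e$ with $\frac{p^n-1}{p-1}\le e<\frac{p^{n+1}-1}{p-1}$. The lower bound is attained over every field. Vishik's Syzygies Conjecture follows for all these schemes. The main tool is a desuspension by Weil restriction, which carries symmetric operations from smooth varieties over $\QQ$ to an arbitrary base.
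\end{abstract}

\maketitle

\section{Introduction}

Two kinds of operations restrict the complex cobordism of a finite complex as a module over the Lazard ring $\LL$. Stable operations force it to be built from the cyclic modules $\LL$ and $\LL/I(p,n)$, as Landweber showed \cite{Lan1,Lan2}. Unstable operations restrict the degrees in which these modules can be placed, by work of Quillen \cite{Qui}, Wilson \cite{Wil} and Boardman, Johnson and Wilson \cite{BJW}. The relevant numbers are
$$f_p(n)=\frac{p^n-1}{p-1}.$$

Let $X$ be a smooth variety over a field of characteristic zero. Levine and Morel \cite{LM} proved that its algebraic cobordism $\Omega^*(X)$ is generated in non-negative degrees. Vishik \cite{Vi2} used his symmetric operations to show that the relations lie in positive degrees, and conjectured that the $j$-th syzygies lie in degrees at least $j$. Sechin deduced this conjecture from a structure theorem \cite[Th.~3.13]{Sec}. It says that each factor $\Omega^*_{(r)}(X)$ of the topological filtration is a union of finitely presented modules built from $\LL y$, $\deg y\ge0$, and $\LL/I(p,n)x$, $\deg x\ge f_p(n)$.

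Voevodsky's $\Af^1$-invariant spectrum $\MGL$ extends $\Omega^*$ to all schemes \cite{Lev,Hoy}. For $i\ge 0$ put
$$\Omega^*(X,i)=\bigoplus_w\MGL^{2w-i,w}(X),\qquad \Omega^*(X)=\Omega^*(X,0).$$
Let $\tau^r$ consist of the classes that vanish outside a closed subset of codimension at least $r$, and put $\Omega^*_{(r)}=\tau^r/\tau^{r+1}$. The proofs just mentioned do not apply to these modules, because Vishik constructs symmetric operations only on smooth varieties in characteristic zero. At a prime $p$ that is not invertible on $X$, even the usual construction of power operations breaks down \cite[Rem.~1.3]{AE}. We show that the structure theorem nevertheless needs neither smoothness, nor a base field, nor the inversion of any prime.

\begin{Def-intro}
A graded $\LL$-module with Landweber--Novikov operations is {\sl elementary} if it is of one of the following types.
\begin{itemize}
\item[(E1)] $A\ot\LL$, where $A$ is an abelian group placed in a degree $e\ge0$, and $A$ is torsion-free if $e=0$.
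\item[(E2)] $A\ot\LL/I(p,n)$, where $n\ge1$ and $A$ is an $\FF_p$-vector space placed in a degree $e$ with $f_p(n)\le e<f_p(n+1)$.
\end{itemize}
\end{Def-intro}

\begin{Th-intro}[Th.~\ref{th:main}]
Let $X$ be a Noetherian scheme of dimension at most $d$, and let $i\ge0$. Then $\Omega^*(X,i)$ and each $\Omega^*_{(r)}(X,i)$ have a finite filtration with elementary factors. Its length depends only on $d+i$. On $\Omega^*(X,i)$ it is preserved by all pull-backs between such schemes.
\end{Th-intro}

This implies Sechin's statement for all these modules (Cor.~\ref{cr:coherent}). It says more even for smooth varieties in characteristic zero, since a single finite filtration serves the whole module, which need not be finitely generated.

\begin{Th-intro}[Th.~\ref{th:syzygies}]
The Syzygies Conjecture holds for every Noetherian scheme $X$ of finite dimension $d$. More precisely, $\Omega^*(X,i)$ has a free $\LL$-resolution of length at most $\log_2(d+i+1)$ whose $j$-th term is generated in degrees between $j$ and $d+i$.
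\end{Th-intro}

For $i=0$ the bound $f_p(n)$ is optimal for all $p$ and $n$, over every field (Prop.~\ref{prop:sharp}). We make no claim of optimality for $i>0$.

The main new ingredient is the following. A cobordism class on $X$ comes from a space defined over $\ZZ$ only after multiplication by the class of a point in $(\PP^1)^N$, and this multiplication destroys unstable operations. We transfer the product along the universal divisor of degree $p$ on $\PP^1$. The point of $\PP^1$ becomes a hyperplane in $\PP^p$, and multiplication by that hyperplane does not destroy the symmetric operation. By Weil restriction, the transferred class still comes from a smooth $\ZZ$-scheme. In this way we obtain symmetric operations on the cobordism of schemes over any field, also at the characteristic (Th.~\ref{th:operations}). In mixed characteristic we obtain them only on a natural submodule and on the corresponding quotient, which is enough for the theorems above.

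The idea of transporting operations from the generic fibre by purity is due to Frankland and Spitzweck \cite{FS}, Primozic \cite{Pri}, and Annala and Elmanto \cite{AE}, who treat stable operations in motivic cohomology. The purity we need comes from the integral Hopkins--Morel isomorphism, recently proved by Bachmann and Hopkins \cite{BHop}. The algebraic part of the paper is a shortened and refined form of Sechin's argument, which parallels \cite[\S\S20--21]{BJW} and rests on Vishik's observation that symmetric operations divide by $v_n$.

{\it Outline.} Section~\ref{sec:prelim} collects the results that we use. Section~\ref{sec:charts} contains the desuspension, and Section~\ref{sec:operations} the construction of the operations. The structure theorem is proved in Section~\ref{sec:structure}. Section~\ref{sec:resolutions} treats resolutions and sharpness.

\section{Preliminaries}\label{sec:prelim}

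Schemes are Noetherian of finite Krull dimension, and smooth morphisms are of finite type.

\subsection{Motivic cobordism}

Let $\HH(S)$ and $\SH(S)$ be the $\infty$-categories of motivic spaces and spectra over a scheme $S$. A space is {\sl compact} if it is a retract of a finite colimit of smooth $S$-schemes. Every space is a filtered colimit of compact ones. Base change, denoted by a subscript, preserves colimits, finite products and compactness.

For $E\in\SH(\ZZ)$ and $K\in\HH(S)$ put
$$E^{a,w}(K)=[\Sigma^\infty_+K,\Sigma^{a,w}E_S],\qquad E^n=E^{2n,n},\qquad E^*=\bigoplus_nE^n.$$
A tilde denotes reduced cohomology of a pointed space. We write $\Omega^*$ for $\MGL^*$. On smooth quasi-projective varieties in characteristic zero this is the theory of Levine and Morel \cite{Lev,Hoy}. If $E$ is given by a $\PP^1$-prespectrum $(W_m)$ and $K$ is compact, then by \cite[Th.~5.2]{Voe}
\begin{equation}\label{eq:stable}
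E^n(K)=\colim_N\,[(\PP^1)^{\wedge N}\wedge K_+,(W_{n+N})_S].
\end{equation}

The next lemma is a case of the shifted connectivity theorem \cite{Dru,BK}. We recall the argument.

\begin{Lm}\label{lm:bounded}
$\MGL^{a,w}(X)=0$ if $a-w>\dim X$. Hence, for compact $K$, the module $\Omega^*(K)$ vanishes in large degrees.
\end{Lm}
\begin{proof}
Let $G$ be the Nisnevich sheafification of an $m$-connective presheaf of spectra on smooth $X$-schemes. Then $G(U)$ is $(m-\dim U)$-connective. The motivic localization of $G$ is $U\mapsto|G(U\times\Delta^\bullet)|$, and the skeletal filtration shows that it satisfies the same bound. The bound is preserved by colimits. So it holds for the $S^1$-suspension spectrum of the Thom space of a bundle of rank $m$, which is a colimit of spaces $S^m\wedge\mathbb G_m^{\wedge m}\wedge U_+$. Take $m=w+N$, evaluate on $(\PP^1_X)^N$, and let $N$ grow.
\end{proof}

Let $\HZ\in\SH(\ZZ)$ be the motivic cohomology spectrum, and write $\LL=\ZZ[x_1,x_2,\ldots]$ with $\deg x_k=-k$.

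\begin{Th}[Bachmann--Hopkins, {\cite[Th.~7.2, 7.3, 7.6]{BHop}}]\label{th:HM}
Over any scheme, $\MGL/(x_1,x_2,\ldots)\simeq\HZ$, and the $q$-th slice of $\MGL$ is $\Sigma^{2q,q}\HZ\ot\LL^{-q}$. For any field $k$ we have $\Omega^*(\Spec k)=\LL$.
\end{Th}

Given the first assertion, the $q$-th effective cover $\MGL_{\ge q}$ is a colimit of spectra $\Sigma^{2m,m}\MGL$ with $m\ge q$ \cite[proof of Th.~4.7]{Spi}. By Lemma~\ref{lm:bounded}, for every compact spectrum $Z$ we get
\begin{equation}\label{eq:convergence}
[Z,\MGL_{\ge q}]=0\quad\text{for }q\gg0.
\end{equation}
For $U$ smooth over a field, the vanishing of $\HZ^{2m+1,m}(U)$ for all $m$ therefore gives
\begin{equation}\label{eq:vanishing}
\MGL^{2m+1,m}(U)=0.
\end{equation}

We use two more properties of $\HZ$. First, $\HZ^{a,w}(X)$ is zero for $w<0$ and is $H^a_{\mathrm{cdh}}(X,\ZZ)$ for $w=0$ \cite[\S9]{BEM}. Second, let $\iota_\ell:\Spec\FF_\ell\to\Spec\ZZ$ be a closed point. The natural purity transformation $\Sigma^{-2,-1}\iota_\ell^*E\to\iota_\ell^!E$ of \cite{DJK} is an equivalence for $E=\HZ$; see \cite{FS} and \cite[Th.~4.16]{Tay}.

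\subsection{Landweber--Novikov operations}

A {\sl comodule} is a graded comodule over the Hopf algebroid $(\LL,\LL[b_1,b_2,\ldots])$ that vanishes in large degrees. We write the coaction as $x\mapsto\sum s_\alpha(x)b^\alpha$. An element is {\sl primitive} if $s_\alpha(x)=0$ for $\alpha\ne0$. These operations raise degree, so elements of top degree are primitive. For compact $K$, the module $\Omega^*(K)$ is a comodule, because $\MGL\wedge\MGL=\MGL[b_1,b_2,\ldots]$ \cite{NSO}.

For a prime $p$, let $v_n$ be the coefficient of $t^{p^n}$ in the $p$-series $[p](t)$ of the universal formal group law $F$. Thus $v_0=p$ and $\deg v_n=1-p^n$. The elements $v_1,v_2,\ldots$ are among a set of polynomial generators of $\LL_{(p)}$. The ideal $I(p,n)=(v_0,\ldots,v_{n-1})$ is invariant and prime, and it contains the coefficients of $t^k$ in $[p](t)$ for $k<p^n$. For $n\ge1$ the primitive elements of $\LL/I(p,n)$ form the ring $\FF_p[v_n]$ \cite{Lan1}.

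\begin{Lm}\label{lm:rational}
For compact $K$ we have $\Omega^*(K)\ot_\LL\QQ=\HZ^*(K)\ot\QQ$. If $M$ is a subquotient comodule of $\Omega^*(K)$, then $M\ot\QQ$ is generated in non-negative degrees.
\end{Lm}
\begin{proof}
A formal group law over a $\QQ$-algebra has a unique logarithm. So taking primitives is an equivalence from rational comodules to graded vector spaces, with inverse $-\ot\LL$. In particular $x_1,x_2,\ldots$ is a regular sequence on $\MGL^{*,*}(K)\ot\QQ$, and Theorem~\ref{th:HM} gives the first claim. It follows that the primitives of $\Omega^*(K)\ot\QQ$ lie in non-negative degrees, and those of $M\ot\QQ$ form a subquotient of them.
\end{proof}

\subsection{Cobordism of the generic fibre}

Let $\eta:\Spec\QQ\to\Spec\ZZ$ be the generic point, and consider the commutative $\MGL$-algebra
$$\Lambda=\eta_*\eta^*\MGL\in\SH(\ZZ).$$
Then $\Lambda^*(V)=\Omega^*(V_\QQ)$ for $V\in\HH(\ZZ)$. Over another scheme $S$ we use the pull-back $\Lambda_S$, which does not vanish in positive characteristic. For $K\in\HH(S)$, let $K_\ell$ be its restriction to $S\ot\FF_\ell$.

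\begin{Prop}\label{prop:generic}
Let $K\in\HH(S)$ be compact. Then $\Lambda^*(K)$ is a comodule, and the following hold.
\begin{enumerate}
\item If $V$ is smooth over $\ZZ$, then $\Omega^*(V)\to\Lambda^*(V)$ is surjective.
\item If $S$ is a scheme over a field, then $\Omega^*(K)\to\Lambda^*(K)$ is injective. In characteristic zero it is bijective.
\item If $K$ is pointed, there is a natural exact sequence of comodules
$$\tilde\Lambda^*(\Sigma K)\to\bigoplus_\ell\tilde\Lambda^*(\Sigma K_\ell)/\tilde\Omega^*(\Sigma K_\ell)\to\tilde\Omega^*(K)\to\tilde\Lambda^*(K),$$
where $\Sigma$ is the simplicial suspension and the first map is restriction.
\end{enumerate}
\end{Prop}
\begin{proof}
The purity transformation is an equivalence for the slices of $\MGL$. Hence its cone for $\MGL$ equals its cone for $\MGL_{\ge q}$, for every $q\ge0$. Since $\iota_{\ell*}$ preserves compact objects, \eqref{eq:convergence} shows that every map from a compact spectrum to this cone is zero. Thus $\iota_\ell^!\MGL\simeq\Sigma^{-2,-1}\MGL$. By localization and continuity, the cofibre of $\MGL\to\Lambda$ is
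$$C=\bigoplus_\ell\iota_{\ell*}\Sigma^{-1,-1}\MGL_{\FF_\ell}.$$
Now (1) follows from \eqref{eq:vanishing}. Lemma~\ref{lm:bounded} shows that $C^*(K)$ and $\Lambda^*(K)$ vanish in large degrees. As $\MGL$ is cellular and $\eta_*$ preserves colimits, the map $\MGL\to\Lambda$ is the smash product of $\MGL$ with $\mathbf 1\to\eta_*\mathbf 1$. So its long exact sequence is one of comodules.

The map $\iota_\ell^!\MGL\to\iota_\ell^*\MGL$ is multiplication by the Euler class of the normal bundle of $\iota_\ell$, by the self-intersection formula \cite{DJK}. This bundle is trivial, so the map is zero and the cofibre sequence splits over $\FF_\ell$. Since $C_\QQ=0$, we get (2). Finally, by base change for closed immersions, restriction identifies $\tilde C^*(\Sigma K)$ with $\bigoplus_\ell\tilde C^*(\Sigma K_\ell)$. This gives (3).
\end{proof}

\subsection{Steenrod and symmetric operations}

Fix a prime $p$, let $\deg t=1$, and put
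$$\langle p\rangle=\frac{[p](t)}{t},\qquad \gamma(z)=\prod_{k=0}^{p-1}\bigl(z+_F[k](t)\bigr)=cz+c_1z^2+c_2z^3+\cdots.$$
Then $\gamma(z)\equiv z^p\bmod t$, and $c=(p-1)!\,t^{p-1}+\cdots$ is invertible in $\LL_{(p)}((t))$.

Let $M$ be a $p$-local comodule and $x\in M^e$. Define $St(x)\in M((t))$ by substituting $b_k=c_k/c$ in $c^e\sum s_\alpha(x)b^\alpha$. If $x$ is primitive, then $St(x)=c^ex$. On cobordism, $St$ is the Steenrod operation of Quillen's type. It is multiplicative and sends a first Chern class $\zeta$ of a line bundle to $\gamma(\zeta)$.

Put $Q(M)=M((t))/tM[[t]]$. This is an $\LL[[t]]$-module, and we represent its elements by polynomials in $t^{-1}$. If $M$ is torsion-free, then multiplication by $\langle p\rangle=p+\cdots$ is injective on $Q(M)$.

\begin{Th}[Vishik]\label{th:vishik}
Consider smooth quasi-projective varieties over $\QQ$.
\begin{enumerate}
\item \cite[Th.~7.1]{Vi1}, \cite[\S3]{Vi2}. There is an operation $\Phi=\sum_{k\ge0}\Phi_kt^{-k}$, with $\Phi_k:\Omega^e_{(p)}\to\Omega_{(p)}^{pe+k}$, such that in $Q(\Omega^*_{(p)})$
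\begin{equation}\tag{S1}
\langle p\rangle\Phi(x)=x^p-St(x).
\end{equation}
\item \cite[\S5]{Vi3}. Let $B^*$ be an oriented cohomology theory with the localization property: for $Z\subset U$ closed, $B^*(U)\to B^*(U\setminus Z)$ is onto, and its kernel consists of push-forwards from smooth varieties projective over $Z$. Then an operation from $\Omega^*_{(p)}$ to $B^*$ that preserves zero, additive or not, is determined by its values on products of projective spaces. The same holds for operations in several variables.
\end{enumerate}
\end{Th}

For homogeneous $\lambda\in\LL_{(p)}$, regard $\Phi(\lambda)$ as a polynomial in $t^{-1}$, and put $\Psi(\lambda)=St(\lambda)+\langle p\rangle\Phi(\lambda)$. This series lies in $\lambda^p+t\LL_{(p)}[[t]]$. Let $\zeta$ be the hyperplane class of $\PP^p$. For $x,y\in\Omega^e_{(p)}(U)$ the following identities hold in $Q$, the last one on $\PP^p\times U$:
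\begin{align}
\Phi(x+y)&=\Phi(x)+\Phi(y)+\sum_{0<k<p}\tfrac1p\tbinom pkx^ky^{p-k},\tag{S2}\\
\Phi(\lambda x)&=\Psi(\lambda)\Phi(x)+\Phi(\lambda)St(x),\tag{S3}\\
\Phi(\zeta x)&=\gamma(\zeta)\Phi(x).\tag{S4}
\end{align}
Indeed, by (S1) they hold after multiplication by $\langle p\rangle$. Hence they hold on products of projective spaces. Now apply Theorem~\ref{th:vishik}(2), with $B^*=\Omega^*_{(p)}(\PP^p\times-)$ in the last case.

\section{Desuspension by Weil restriction}\label{sec:charts}

In this section $E$ is $\MGL_{(p)}$ or $\Lambda_{(p)}$. A {\sl chart} for $K\in\HH(S)$ is a compact space $V\in\HH(\ZZ)$ together with a map $\sigma:K\to V_S$. It is {\sl smooth} if $V$ is a smooth quasi-projective $\ZZ$-scheme. A chart induces a map $\sigma^*:E^*(V)\to E^*(K)$.

For $N\ge0$ put $P=(\PP^1)^N$ and $H=(\PP^p)^N$. Let $h\in\Omega^N(P)$ be the class of the point $0$, and let $\xi=\zeta_1\cdots\zeta_N\in\Omega^N(H)$ be the product of the hyperplane classes. Our goal is to show that every class, and every relation, comes from a chart after multiplication by $\xi$.

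The first lemma adapts the quadric models of \cite{ADF,ADO}.

\begin{Lm}\label{lm:model}
Let $\mathcal E$ be a vector bundle on a smooth affine $\ZZ$-scheme $J$. For some $m$, the space $(\PP^1)^{\wedge m}\wedge\Thom(\mathcal E)$ is equivalent in $\HH(\ZZ)$ to a smooth affine scheme.
\end{Lm}
\begin{proof}
Choose a bundle $\mathcal F$ with $\mathcal F\oplus T_J\oplus\mathcal E\cong\mathcal O^k$, and let $Z$ be its total space. Then $T_Z\oplus\mathcal E\cong\mathcal O^k$ on $Z$. Embed $Z$ as a closed subscheme of $\Af^m$, with normal bundle $\mathcal N$. Its normal bundle in $\Af=\Af^{m+k}$ is
$$\mathcal N\oplus\mathcal O^k\cong\mathcal N\oplus T_Z\oplus\mathcal E\cong\mathcal O^m\oplus\mathcal E.$$
By homotopy purity, the space in question is $\Af/(\Af\setminus Z)$.

Let $g_1,\ldots,g_r$ generate the ideal of $Z$, and define $Y\subset\Af\times\Af^r\times\Af^1$ by $\sum g_ly_l=z(1-z)$. It is smooth over $\Af$, because $(1-2z)^2=1$ on $Y$ modulo the $g_l$. Over $\Af\setminus Z$ it is a Zariski locally trivial $\Af^r$-bundle. Over $Z$ it is a disjoint union of two copies of $Z\times\Af^r$. Let $Y_0,Y_1\subset Y$ be the complements of these two copies. Each map $Y_\epsilon\to\Af$ becomes an equivalence over $Z$ and over $\Af\setminus Z$, so it is an equivalence by the gluing theorem \cite[\S3, Th.~2.21]{MV}. Thus $Y_0$ and $Y_1$ are contractible, and $Y_0\cap Y_1\simeq\Af\setminus Z$. Therefore $Y=Y_0\cup Y_1\simeq\Af/(\Af\setminus Z)$.
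\end{proof}

\begin{Lm}\label{lm:transfer}
Fix $N$, a space $Y\in\HH(\ZZ)$ and a class $y\in E^m(Y)$. There are a space $Y'\in\HH(\ZZ)$, a class $y'\in E^m(Y')$, and maps
$$[P\times K,Y_S]\to[H\times K,Y'_S],\qquad g\mapsto g',$$
natural in $S$ and in $K\in\HH(S)$, with the following property: if $g^*y=hx$ with $x\in E^*(K)$, then $g'^*y'=\xi x$. If $Y$ is a smooth affine scheme, then $Y'$ is a smooth quasi-projective scheme.
\end{Lm}
\begin{proof}
View $\PP^p$ as the space of binary forms of degree $p$, and let $D\subset\PP^1\times\PP^p$ be the universal divisor. Put $T=D^N$. The projection $q:T\to P$ is smooth, and the projection $\pi:T\to H$ is finite locally free. Put $\mathcal Y=\pi_*(Y_T)\in\HH(H)$. Let $Y'$ be $\mathcal Y$ regarded as a space over $\ZZ$, that is, its image under the left adjoint of $\HH(\ZZ)\to\HH(H)$.

We claim that the formation of $\mathcal Y$ commutes with base change to $S$. On presheaves that send finite disjoint unions to products, the direct image along a finite morphism preserves sifted colimits, and it preserves motivic equivalences by \cite[Prop.~2.11]{BHoy}. Hence both sides of the exchange map $\mathcal Y_{H_S}\to\pi_{S*}(Y_{T_S})$ preserve sifted colimits in $Y$. Moreover, for $Y$ smooth and affine, both sides are represented by the Weil restriction of $Y\times T_S$ along $\pi_S$. Such $Y$ generate $\HH(\ZZ)$ under sifted colimits, which proves the claim. The Weil restriction is smooth and affine over $H$, which proves the last assertion of the lemma.

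The fundamental class of $\pi$ and the orientation give an $E$-linear Gysin morphism $\pi_*E_T\to E_H$ \cite{DJK}. By proper base change it induces maps $\pi_!:E^m(\pi^*\mathcal K)\to E^m(\mathcal K)$, natural in $S$ and in $\mathcal K\in\HH(H_S)$. Let $\mathrm{ev}:\pi^*\mathcal Y\to Y_T$ be the counit, and put $y'=\pi_!\,\mathrm{ev}^*y$.

A map $g$ is the same as a map $K_{P_S}\to Y_{P_S}$ over $P_S$. Pull it back along $q$ and take the adjoint. By the claim we get a map $K_{H_S}\to\mathcal Y_{H_S}$, and hence a map $g':H\times K\to Y'_S$. Naturality of $\pi_!$ gives $g'^*y'=\pi_!q^*g^*y$. If $g^*y=hx$, this equals $\pi_!(q^*h)\,x$ by $E$-linearity. Finally $\pi_!(q^*h)=\xi$, because $\pi$ maps $q^{-1}(0)$ isomorphically onto a product of hyperplanes.
\end{proof}

\begin{Prop}\label{prop:charts}
Let $K\in\HH(S)$ be compact.
\begin{enumerate}
\item For $x\in E^n(K)$ there are $N$, a chart $\sigma:H\times K\to V_S$ and $y\in E^{n+N}(V)$ with $\sigma^*y=\xi x$. If $E=\MGL_{(p)}$, the chart can be taken smooth.
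\item Let $\sigma:K\to V_S$ be a chart, and let $y_0,y_1\in E^n(V)$ satisfy $\sigma^*y_0=\sigma^*y_1$. Then there are $N$, a compact $V'\in\HH(\ZZ)$, a class $w\in E^{n+N}(V')$ and maps $a_0,a_1:H\times V\to V'$ such that
$$a_0^*w=\xi y_0,\qquad a_1^*w=\xi y_1,\qquad a_{0,S}\circ(1\times\sigma)\simeq a_{1,S}\circ(1\times\sigma).$$
\end{enumerate}
\end{Prop}
\begin{proof}
Let $W_m\in\HH(\ZZ)$ represent $E^m$, with universal class $\kappa$. These spaces form a prespectrum for $E$.

(1) By \eqref{eq:stable} there is a map $g:P\times K\to(W_{n+N})_S$ with $g^*\kappa=hx$. Lemma~\ref{lm:transfer} gives $g'^*\kappa'=\xi x$. Write $W'_{n+N}$ as a filtered colimit of compact spaces. Since $H\times K$ is compact, $g'$ factors through the base change of one of them.

Let $E=\MGL_{(p)}$. After multiplying $x$ by a unit of $\ZZ_{(p)}$, we may apply \eqref{eq:stable} to the Thom prespectrum. So $x$ is represented by a map $(\PP^1)^{\wedge N}\wedge K_+\to\Thom(\mathcal E)_S$, where $\mathcal E$ is the tautological bundle on a finite Grassmannian. Replace the Grassmannian by the equivalent affine scheme of idempotent matrices, and suspend as in Lemma~\ref{lm:model}. For a larger $N$ we get $g:P\times K\to Y_S$ and $y$ with $g^*y=hx$, where $Y$ is smooth and affine. Now apply Lemma~\ref{lm:transfer}.

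(2) Let $g_k:P\times V\to W_{n+N}$ classify $hy_k$. By \eqref{eq:stable}, the two maps $g_{k,S}\circ(1\times\sigma)$ are homotopic for large $N$. By naturality in Lemma~\ref{lm:transfer}, so are the two maps $g'_{k,S}\circ(1\times\sigma)$. Also $g_k'^*\kappa'=\xi y_k$. Since $H\times V$ and $H\times K$ are compact, the maps $g_0',g_1'$ and the homotopy exist already at a compact stage $V'$ of $W'_{n+N}$.
\end{proof}

\section{Symmetric operations over an arbitrary base}\label{sec:operations}

Put $\Gamma=\gamma(\zeta_1)\cdots\gamma(\zeta_N)$. In $Q(E^*(H\times K))$ we have $St(\xi x)=\Gamma St(x)$ and $\xi^px=\Gamma x$ for $x\in E^*(K)$. The coefficient $c_{p-1}$ of $z^p$ in $\gamma(z)$ is congruent to $1$ modulo $t$, so it is a unit of $\LL[[t]]$. Using the projective bundle formula, define
$$\rho:Q(E^*(H\times K))\to Q(E^*(K))$$
as $c_{p-1}^{-N}$ times the coefficient of $\xi^p$. This map is $\LL[[t]]$-linear, and $\rho(\Gamma\phi)=\phi$ for $\phi\in Q(E^*(K))$. The existence of this retraction is the reason for replacing $\PP^1$ by $\PP^p$.

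Vishik's operation commutes with morphisms of varieties. We first show that it is also compatible with maps of motivic spaces.

\begin{Lm}\label{lm:motivic}
Let $K\in\HH(\QQ)$ be compact, let $\sigma:K\to U$ be a map to a smooth quasi-projective variety, and let $y\in\Omega^n_{(p)}(U)$. Then $\sigma^*\Phi(y)$ depends only on the class $\sigma^*y$, and not on $(U,\sigma,y)$.
\end{Lm}
\begin{proof}
For any compact $K$ over $\QQ$ and any $x\in\Omega^n_{(p)}(K)$, the equation
\begin{equation}\label{eq:solve}
\langle p\rangle\phi=x^p-St(x)
\end{equation}
has a solution in $Q(\Omega^*_{(p)}(K))$. Indeed, write $\xi x=\sigma_1^*y_1$ for a smooth chart, by Proposition~\ref{prop:charts}(1), and take $\phi=\rho(\sigma_1^*\Phi(y_1))$.

Write the space representing $\MGL_{(p)}^n$ over $\QQ$ as the colimit of compact spaces $K_\beta$ over a directed set. On each $K_\beta$ choose a solution $\phi_\beta$ of \eqref{eq:solve} for the universal class. No compatibility between these choices is required. Put
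$$B^m(K)=\colim_\alpha\prod_{\beta\ge\alpha}\Omega^m_{(p)}(K).$$
The constant families form a copy of $\Omega^m_{(p)}(K)$ in this group. Since the construction is exact and respects products, $B^*$ is an oriented cohomology theory on smooth quasi-projective varieties.

It has the localization property. Indeed, for $Z\subset U$ closed, resolution of singularities and Noetherian induction give a single projective map $Z'\to Z$, with $Z'$ smooth, such that $\Omega_*(Z')\to\Omega_*(U)\to\Omega_*(U\setminus Z)\to0$ is exact. The same sequence is then exact for $B$.

A class $x\in\Omega^n_{(p)}(K)$ determines homotopy classes of maps $x_\beta:K\to K_\beta$ for large $\beta$, and any two such families eventually agree. So the families $\Phi'(x)=(x_\beta^*\phi_\beta)$ define maps $\Phi'_k:\Omega^n_{(p)}\to B^{pn+k}$ that commute with all maps of compact spaces. On a product of projective spaces the solution of \eqref{eq:solve} is unique, so there $\Phi'$ is the constant family $\Phi$. By Theorem~\ref{th:vishik}(2), $\Phi'=\Phi$ on all smooth quasi-projective varieties. Hence $\sigma^*\Phi(y)=\Phi'(\sigma^*y)$.
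\end{proof}

From now on $E=\Lambda_{(p)}$.

\begin{Lm}\label{lm:extend}
Let $\mathcal V$ be a class of compact spaces over $\ZZ$ that contains $\PP^p$ and is closed under products. Suppose that maps $\Phi$ satisfying {\rm(S1)--(S4)} are given on $E^*(V)$ for $V\in\mathcal V$. Fix $S$, and call a class {\sl charted} if it equals $\sigma^*y$ for a chart with $V\in\mathcal V$. Assume that for all compact $K\in\HH(S)$:
\begin{enumerate}
\item[(a)] for each $x\in E^n(K)$, the class $\xi x$ is charted for some $N$;
\item[(b)] for a charted class $x=\sigma^*y$, the element $\sigma^*\Phi(y)$ depends only on $x$.
\end{enumerate}
Then there is a unique operation $\Phi$ on $E^*$ of compact spaces over $S$ that satisfies {\rm(S1)--(S4)} and $\Phi(\sigma^*y)=\sigma^*\Phi(y)$.
\end{Lm}
\begin{proof}
By (b), $\Phi$ is defined on charted classes and commutes with pull-backs. It satisfies (S1)--(S4) on them, since two charted classes come from the product of their charts. In general (S4) forces us to put $\Phi(x)=\rho\,\Phi(\xi x)$, with $N$ as in (a). By (S4) for charted classes, this does not change when $N$ grows. So $\Phi$ is well defined and natural, and it extends the first definition. Moreover,
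$$\Phi(\zeta x)=\rho\,\Phi(\zeta\xi x)=\rho\bigl(\gamma(\zeta)\Phi(\xi x)\bigr)=\gamma(\zeta)\Phi(x),$$
which is (S4). Hence $\Phi(\xi x)=\Gamma\Phi(x)$. After multiplication by $\Gamma$, the identities (S1)--(S3) for $x$ and $y$ become the same identities for $\xi x$ and $\xi y$, and these hold for large $N$. Now apply $\rho$.
\end{proof}

\begin{Th}\label{th:operations}
For every prime $p$ there are maps $\Phi:\Lambda^n_{(p)}(K)\to Q(\Lambda^*_{(p)}(K))$, natural in the scheme $S$ and in the compact space $K\in\HH(S)$, that satisfy {\rm(S1)--(S4)}. They preserve the image of $\Omega^*_{(p)}(K)$. In particular, if $S$ is a scheme over a field of any characteristic, they act on $\Omega^*_{(p)}(K)$.
\end{Th}
\begin{proof}
We apply Lemma~\ref{lm:extend} twice. First let $S=\Spec\QQ$, and let $\mathcal V$ consist of the smooth quasi-projective $\ZZ$-schemes, with Vishik's operation on $E^*(V)=\Omega^*_{(p)}(V_\QQ)$. Condition (a) is Proposition~\ref{prop:charts}(1), and (b) is Lemma~\ref{lm:motivic}. We obtain $\Phi$ on compact spaces over $\QQ$. This defines $\Phi$ on $E^*(V)$, naturally in the compact space $V\in\HH(\ZZ)$.

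Next let $S$ be arbitrary, and let $\mathcal V$ consist of all compact spaces. Condition (a) is again Proposition~\ref{prop:charts}(1). To check (b), pass to the product of two charts, so that $\sigma^*y_0=\sigma^*y_1$ for a single chart. In the notation of Proposition~\ref{prop:charts}(2),
$$\Gamma\,\sigma^*\Phi(y_k)=(1\times\sigma)^*\Phi(\xi y_k)=(1\times\sigma)^*a_k^*\Phi(w).$$
The right side is the same for $k=0$ and $k=1$, and applying $\rho$ gives (b). The resulting operation commutes with base change, since charts pull back to charts.

Finally let $x\in\Omega^n_{(p)}(K)$, and write $\xi x=\sigma^*y$ for a smooth chart $V$. By Proposition~\ref{prop:generic}(1), the coefficients of $\Phi(y)$ come from $\Omega^*_{(p)}(V)$. Hence those of $\Phi(x)=\rho\,\sigma^*\Phi(y)$ come from $\Omega^*_{(p)}(K)$. The last assertion follows from Proposition~\ref{prop:generic}(2).
\end{proof}

\section{The structure of cobordism}\label{sec:structure}

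\subsection{Comodules with a symmetric operation}

\begin{Def}
A {\sl $\Phi$-algebra} is a $p$-local comodule $M$ with a graded, commutative, associative, $\LL$-bilinear product and with maps $\Phi=\sum\Phi_kt^{-k}:M^e\to Q(M)$, where $\Phi_k(M^e)\subset M^{pe+k}$, that satisfy (S1)--(S3). A unit is not required. A {\sl $\Phi$-module} is a $\Phi$-algebra with zero product. A subcomodule is {\sl closed} if it is stable under all $\Phi_k$.
\end{Def}

This extends the cyclic $\Phi$-modules of \cite{Sec}. Closed subalgebras are $\Phi$-algebras, and by (S2) so are quotients by closed ideals. If $x$ is primitive of degree $e$ and $\Phi(x)=0$, then (S3) reads
\begin{equation}\label{eq:top}
\Phi(\lambda x)=c^e\,\Phi(\lambda)\,x.
\end{equation}
So in a $\Phi$-module any set of such elements generates a closed submodule. If $M$ vanishes above a degree $e\ge1$, then all elements of $M^e$ are of this kind.

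\begin{Prop}\label{prop:local}
Let $G$ be a $\Phi$-module generated by $G^e$ and annihilated by $I(p,n)$, where $n\ge1$ and $e\ge f_p(n)$.
\begin{enumerate}
\item If $e<f_p(n+1)$, then $G\cong G^e\ot\LL/I(p,n)$.
\item If $e\ge f_p(n+1)$, then $v_nG$ is closed.
\end{enumerate}
Consequently $G$ has a natural finite filtration with factors of type {\rm(E2)}, whose length depends only on $p$, $n$ and $e$.
\end{Prop}
\begin{proof}
Over the domain $\LL/I(p,n)$ we have $\langle p\rangle=v_nt^{p^n-1}+\cdots$ and $St(v_n^k)=c^{-k(p^n-1)}v_n^k$. Compare the lowest terms in (S1). For $k\ge1$ we find, modulo $I(p,n)$,
$$c^e\,\Phi(v_n^k)=u\,v_n^{k-1}t^{\nu(k)}+\text{higher powers of }t,$$
where $u\in\FF_p^\times$ and
$$\nu(k)=e(p-1)-\bigl(k(p-1)+1\bigr)(p^n-1).$$
The function $\nu$ decreases, and $\nu(1)=(p-1)\bigl(e+1-f_p(n+1)\bigr)$.

(1) Here $\nu(k)\le0$ for all $k\ge1$. Suppose that the surjection $G^e\ot\LL/I(p,n)\to G$ has a non-zero kernel, and take a non-zero element of top degree in the kernel. It is primitive, so it equals $x\ot v_n^k$ with $k\ge1$. Then $v_n^kx=0$ and $v_n^{k-1}x\ne0$. By \eqref{eq:top}, the coefficient of $t^{\nu(k)}$ in $\Phi(v_n^kx)$ is $uv_n^{k-1}x\neq0$. This is a contradiction.

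(2) Here $\nu(1)>0$. For $x\in G^e$ the element $v_nx$ is primitive, and $\Phi(v_nx)=0$ by \eqref{eq:top}. So these elements generate a closed submodule.

For the last claim use induction on $e-f_p(n)$. In case (2), the module $v_nG$ satisfies the hypotheses for the pair $(n,e-p^n+1)$, since $f_p(n+1)-p^n=f_p(n)$. The module $G/v_nG$ satisfies them for $(n+1,e)$.
\end{proof}

We write $\Tor_j(M)$ for $\Tor^\LL_j(M,\ZZ)$, where $\ZZ=\LL/\LL^{<0}$.

\begin{Lm}[cf.\ {\cite[Lemma~5.4]{Sec}}]\label{lm:tor}
Let $G$ be elementary and generated in degree $e$, and let $j\ge1$. For type {\rm(E1)} we have $\Tor_j(G)=0$. For type {\rm(E2)}, $\Tor_j(G)$ is an $\FF_p$-vector space concentrated in degrees between $j+1$ and $e+j+1-f_p(j+1)$.
\end{Lm}
\begin{proof}
For (E1), tensor a free resolution of the group $A$ with $\LL$. For (E2), the Koszul complex identifies $\Tor_*(G)$ with $A$ tensored with an exterior algebra on classes of degrees $1-p,\ldots,1-p^{n-1}$. So we may assume $j<n$. The lowest degree in $\Tor_j(G)$ is $e+j-(p^{n-j}+\cdots+p^{n-1})\ge j+f_p(n-j)\ge j+1$. The highest is $e+j-(p+\cdots+p^j)$.
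\end{proof}

\subsection{Integral structure}

Call a comodule $M$ {\sl unstable} if $M\ot\QQ$ is generated in non-negative degrees and $M_{(p)}$ admits a $\Phi$-algebra structure for every prime $p$.

\begin{Th}\label{th:algebra}
An unstable comodule $M$ that vanishes above degree $D$ has a finite filtration by subcomodules with elementary factors. Its length depends only on $D$, and it is preserved by all comodule maps between such comodules.
\end{Th}
\begin{proof}
Let $F^r=\LL\cdot M^{\ge r}$. These are subcomodules, and $F^{D+1}=0$.

{\it Step 1: $M=F^0$.} This follows Quillen \cite{Qui}. Otherwise $M/F^0$ is a non-zero torsion comodule, of top degree $e<0$. Choose $x$ of some prime order $p$ in this degree. By (S2) and (S3), the maps $\Phi_k$ with $k>0$ are additive and preserve $F^0_{(p)}$, so they act on $(M/F^0)_{(p)}$. Put $m=-(p-1)e>0$. For degree reasons $\Phi_k(x)=0$ for $k>m$, and $St(x)=c^ex$. The coefficient of $t^{-m}$ in (S1) gives
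$$-((p-1)!)^e\,x=p\,\Phi_m(x)=\Phi_m(px)=0,$$
which is a contradiction.

It follows that each $F^r_{(p)}$, $r\ge0$, is an ideal. It is closed by (S2) and (S3). Fix $r$ and put $G=F^r/F^{r+1}$. Then $G_{(p)}$ is a $\Phi$-algebra, and it is a $\Phi$-module if $r\ge1$. It remains to filter $G$. Put
$$A=G^r,\qquad R=\ker(A\ot\LL\to G).$$
Then $R$ is a subcomodule with $R^r=0$. The operations $s_\alpha$ of degree $k$ embed $\LL^{-k}$ in $\ZZ[b_1,b_2,\ldots]^{-k}$ as a subgroup of finite index $o_k$. They vanish on $R^{r-k}\subset A\ot\LL^{-k}$, and so
\begin{equation}\label{eq:index}
o_kR^{r-k}=0.
\end{equation}

{\it Step 2: the case $r=0$.} Let $x\in A$ with $px=0$. By (S1) we have $p\,\Phi_0(x)=x^p-x$. By (S2),
$$0=\Phi_0(px)=p\,\Phi_0(x)+(p^{p-1}-1)x^p=-x.$$
So $A$ is torsion-free, and $R=0$ by \eqref{eq:index}. Thus $G$ is of type (E1).

{\it Step 3: the case $r\ge1$.} Let $A[m]$ be the $m$-torsion subgroup, and put $G_m=\LL\cdot A[m]\subset G$. These submodules are closed at every prime. The quotient $G_{pm}/G_m$ is a $\Phi$-module generated in degree $r$ and annihilated by $p$. By Proposition~\ref{prop:local}, a prime factorization of $m$ therefore gives a finite filtration of $G_m$ with factors of type (E2).

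By \eqref{eq:index}, the quotient of $G$ by the directed union of the $G_m$ is $(A/A_{\rm tors})\ot\LL$. So Lemma~\ref{lm:tor} shows that $\Tor_1(G)$ lies in degrees at least $2$. This group maps onto $R\ot_\LL\ZZ$, and hence $R$ is generated in degrees at least $2$. By \eqref{eq:index}, $R$ is annihilated by $m=\prod_{1\le k\le r-2}o_k$, a number that depends only on $r$. Thus $R\subset A[m]\ot\LL$, and $G/G_m=(A/A[m])\ot\LL$ is of type (E1).

Fix a factorization of this $m$ for each $r$. Then every step of the construction is natural in $M$, and the number of steps depends only on $D$.
\end{proof}

\subsection{Cobordism of Noetherian schemes}

\begin{Th}\label{th:main}
Let $X$ be a Noetherian scheme of dimension at most $d$, and let $i\ge0$. Then $\Omega^*(X,i)$ and each $\Omega^*_{(r)}(X,i)$ have a finite filtration by subcomodules with elementary factors. Its length depends only on $d+i$. On $\Omega^*(X,i)$ it is preserved by all pull-backs between such schemes.

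More generally, $\tilde\Omega^*(K)$ has a finite filtration with elementary factors for every compact pointed motivic space $K$ over $X$.
\end{Th}
\begin{proof}
Let $M'(K)$ and $M''(K)$ be the kernel and the image of $\tilde\Omega^*(K)\to\tilde\Lambda^*(K)$. We claim that both are unstable. The rational condition is Lemma~\ref{lm:rational}. By Theorem~\ref{th:operations}, $M''(K)_{(p)}$ is a $\Phi$-algebra. By Proposition~\ref{prop:generic}(3),
$$M'(K)=\operatorname{coker}\Bigl(\tilde\Lambda^*(\Sigma K)\to\bigoplus_\ell\tilde\Lambda^*(\Sigma K_\ell)/\tilde\Omega^*(\Sigma K_\ell)\Bigr).$$
Products vanish in the reduced cohomology of a suspension. So, after localization at $p$, Theorem~\ref{th:operations} shows that all groups on the right are $\Phi$-modules, that $\tilde\Omega^*(\Sigma K_\ell)$ is a closed submodule, and that the map commutes with $\Phi$. Hence $M'(K)_{(p)}$ is a $\Phi$-module, naturally in $K$. This proves the claim.

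Applying Theorem~\ref{th:algebra} to $M'(K)$ and $M''(K)$ gives a natural filtration of $\tilde\Omega^*(K)$. For $K=\Sigma^iX_+$ this module is $\Omega^*(X,i)$, which vanishes above degree $d+i$ by Lemma~\ref{lm:bounded}.

It remains to treat the topological filtration. Let $U$ run over the open subsets whose complement has codimension at least $r$, and put $K_U=\Sigma^iU_+$. Then $\tau^r\cap M'(K)$ is the directed union of the kernels of $M'(K)\to M'(K_U)$, so it is closed at each prime. The image $\bar\tau^r$ of the ideal $\tau^r$ in $M''(K)$ is the directed union of the images of $M''(K/K_U)$, so it is a closed ideal at each prime. Thus the outer terms of the exact sequence
$$0\to\frac{\tau^r\cap M'(K)}{\tau^{r+1}\cap M'(K)}\to\Omega^*_{(r)}(X,i)\to\bar\tau^r/\bar\tau^{r+1}\to0$$
are unstable, and Theorem~\ref{th:algebra} applies to them.
\end{proof}

Sechin's formulation is a consequence.

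\begin{Cr}\label{cr:coherent}
Each module in Theorem~\ref{th:main} is a directed union of finitely presented subcomodules that have a finite filtration with factors $\LL y$, $\deg y\ge0$, and $\LL/I(p,n)x$, $\deg x\ge f_p(n)$.
\end{Cr}
\begin{proof}
We show, by induction on the length of the filtration of $M$, that every finite subset lies in such a subcomodule. Let $M/M_1=A\ot\LL/I$ be the top factor, where $I$ may be zero. Choose a finitely generated subgroup $A_0\subset A$ such that the subset maps into $A_0\ot\LL/I$, and lift generators of $A_0$ to elements $z_k\in M$.

We now have three finite collections of elements of $M_1$. The first consists of the defining relations of $A_0\ot\LL/I$, evaluated on the $z_k$. The second consists of the non-zero $s_\alpha(z_k)$ with $\alpha\ne0$. The third consists of the given elements, corrected by combinations of the $z_k$. By induction they all lie in a subcomodule $G\subset M_1$ of the required kind. Then $G+\sum\LL z_k$ is a subcomodule containing the subset, and it is an extension of $A_0\ot\LL/I$ by $G$. Finally, filter $A_0$ with factors $\ZZ$ and $\ZZ/p$.
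\end{proof}

\begin{Rk}
For singular $X$ the groups $\MGL^{2w+k,w}(X)$ with $k>0$ need not vanish. They equal $\tilde\Omega^{w+k}(\mathbb G_m^{\wedge k}\wedge X_+)$, so Theorem~\ref{th:main} applies to them when they are graded by $w+k$. Thus every bidegree is covered.
\end{Rk}

\section{Resolutions over the Lazard ring and sharpness}\label{sec:resolutions}

We use Sechin's criterion \cite[Prop.~5.1]{Sec}. Let $M$ be a graded $\LL$-module generated in degrees between $0$ and $D$. Suppose that each $\Tor_j(M)$, $j\ge0$, lies in degrees between $j$ and $D$ and is a free abelian group in degree $j$. Then $M$ has a free resolution whose $j$-th term is generated in degrees between $j$ and $D$.

\begin{Th}\label{th:syzygies}
Let $X$ be a Noetherian scheme of finite dimension $d$, let $i\ge0$, and put $D=d+i$ and $M=\Omega^*(X,i)$.
\begin{enumerate}
\item For $j\ge1$ the group $\Tor_j(M)$ is torsion. Its $p$-primary part lies in degrees between $j+1$ and $D+j+1-f_p(j+1)$.
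\item $M$ has a free resolution of length at most $\log_2(D+1)$ whose $j$-th term is generated in degrees between $j$ and $D$.
\end{enumerate}
\end{Th}
\begin{proof}
Part (1) follows from Theorem~\ref{th:main} and Lemma~\ref{lm:tor}. The same results show that $\Tor_0(M)$ lies in non-negative degrees and that $\Tor_0(M)^0$ is torsion-free.

We may assume that $X$ is connected. By Lemma~\ref{lm:rational}, $\Tor_0(M)^0\ot\QQ=H^{-i}_{\mathrm{cdh}}(X,\QQ)$. So $\Tor_0(M)^0$ is zero for $i>0$ and has rank one for $i=0$. In the second case, restriction to a residue field maps it onto $\ZZ$, so it equals $\ZZ$. The criterion now gives a resolution $L_\bullet$ with the required degrees.

If $D=0$, this resolution has length zero. Otherwise put $l=\lfloor\log_2(D+1)\rfloor\ge1$. For $j\ge l$ we have $f_p(j+1)\ge2^{l+1}-1>D$, so $\Tor_j(M)=0$ by (1). Let $Z$ be the image of $L_l$ in $L_{l-1}$. Then $\Tor_1(Z)=\Tor_{l+1}(M)=0$. Since $\Tor_l(M)=0$, the group $\Tor_0(Z)$ embeds in the free abelian group $\Tor_0(L_{l-1})$. By the graded Nakayama lemma $Z$ is free, and we can end the resolution with $Z$.
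\end{proof}

\begin{Rk}
Every quasi-compact quasi-separated scheme is a limit of schemes of finite type over $\ZZ$ along affine maps, and $\MGL$-cohomology turns such limits into colimits. So for all these schemes, $\Omega^*(X,i)$ is generated in non-negative degrees and $\Tor_j(\Omega^*(X,i))$ lies in degrees at least $j+1$ for $j\ge1$.
\end{Rk}

Finally we show that the lower bounds cannot be raised. The class used below is familiar in topology, where it lifts the value of the Milnor operation $Q_0\cdots Q_{n-1}$ on a product of classes of degree one (cf.\ \cite{Tam}).

\begin{Prop}\label{prop:sharp}
Let $k$ be any field, $p$ any prime, $n\ge1$ and $e\ge f_p(n)$. There is a smooth quasi-projective variety $X$ over $k$ such that $\Omega^*_{(e)}(X)$ vanishes above degree $e$ and contains a non-zero element of degree $e$ annihilated by $I(p,n)$. For $e=f_p(n)$, the group $\Tor_{n-1}(\Omega^*(X))$ is non-zero in degree $n$.
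\end{Prop}

In any filtration of this module with elementary factors, the element is detected in a factor generated in degree $e$. If $n\ge2$ and $e<f_p(n+1)$, that factor must be $A\ot\LL/I(p,n)$. So none of these types can be omitted from Theorem~\ref{th:main}.

\begin{proof}
Let $U$ be the complement of the zero section in $\mathcal O(p)$ over $\PP^{p^n-1}$, and put $X=U^n$. The hyperplane classes $t_1,\ldots,t_n$ satisfy $t_a^{p^n}=0$ and $[p](t_a)=0$. Also $\CH^*(X)/p=\FF_p[t_1,\ldots,t_n]/(t_1^{p^n},\ldots,t_n^{p^n})$.

The coefficients of $[p](t)$ below $t^{p^n}$ lie in $I(p,n)$. So we can write
$$[p](t)\equiv\sum_{j=0}^{n-1}v_j\theta_j(t)\mod t^{p^n},$$
where $\theta_j\in\LL[t]$ is homogeneous and $\theta_j\equiv t^{p^j}$ modulo $\LL^{<0}$. Put $x=\det(\theta_j(t_a))$, a class of degree $f_p(n)$. Cramer's rule gives $v_jx=0$ for $j<n$. The image of $x$ in $\CH^*(X)/p$ is the Moore determinant $\det(t_a^{p^j})$, which is not zero. For larger $e$, multiply $X$ by $\PP^{e-f_p(n)}$ and $x$ by the class of a point.

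By localization and \eqref{eq:vanishing}, $\Omega^*(X)$ is generated by monomials in the hyperplane classes. Hence $\Omega^m(X)\subset\tau^m$ for all $m$. So $\Omega^*_{(e)}(X)$ vanishes above degree $e$, and $x\in\tau^e$. We have $x\notin\tau^{e+1}$, since its image in $\CH^e(X)$ is not zero.

For $e=f_p(n)$, compute $\Tor_*(\Omega^*(X))_{(p)}$ by the Koszul complex on polynomial generators of $\LL_{(p)}$ that include $v_1,\ldots,v_{n-1}$. The chain $x\ot v_1\wedge\cdots\wedge v_{n-1}$ is a cycle of degree $n$. It is not a boundary, because $x\notin\LL^{<0}\Omega^*_{(p)}(X)$.
\end{proof}

\end{document}
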